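\documentclass[aps,prl,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\NP}{\mathcal N_{\rm P}}

\begin{document}

\title{Exact Reversal Counts for Universal Quantum Multi-Mpemba Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two quantum states relaxing to one steady state can overtake each other several times. We ask how often this can happen for all data-processing divergences at once. Every relaxing Lindblad generator with a faithful steady state supports $\sum_a(2m_a-1)-1$ such universal reversals, where $a$ labels the distinct decay rates and $m_a$ is the size of the largest Jordan block at that rate. This number is the exact maximum at high contrast. Under detailed balance it is exact at every contrast, and its largest value in dimension $d$ is $d^2-2$, against $d-2$ for classical chains. Among all generators with real spectrum, the maximum for the operator-convex Petz family is exactly $d^2(d^2-1)/2-1$. The universal maximum is asymptotically the same, $d^4/2$, but any fixed contrast reduces it to order $d^2$. A trapped-ion qutrit model with a known numerical candidate for two Petz-wide reversals provably has preparations with six universal ones.
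\end{abstract}

\maketitle

\textit{Introduction.---}
How many times can two relaxing states exchange places? A single exchange, in which the state that starts farther from stationarity becomes the closer one, is the Mpemba effect \cite{Mpemba,LuRaz,Carollo,Ares,Teza}. Repeated exchanges have been found at exceptional points, in oscillatory relaxation, during symmetry restoration, and in a trapped-ion experiment \cite{Chatterjee,MaLiu,Chalas,Xia}. These crossings refer to chosen distances or observables, and another choice can remove a crossing \cite{VuHayakawa,Summer}.

Thermomajorization removes this ambiguity for classical populations. Vu and Hayakawa proved that one reversal for all monotone measures can occur at any temperatures \cite{VuHayakawa}. Berx, Vu, and Fiore obtained a late-time criterion for nonlinear classical dynamics, including recurrent measure-independent windows when the slowest modes oscillate \cite{Berx}. For a single quadratic distance, crossings are zeros of an exponential sum \cite{BenAbdallah}. Pardhi used this structure to show that the $\chi^2$ distances in a reversible three-state chain cross at most once \cite{Pardhi}.

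The closest quantum result is due to Salazar \cite{Salazar}. One profile of $\chi^2$ kernels decides whether all operator-convex Petz divergences agree on an order, and alternating signs at selected anchor times force repeated crossings. That criterion leaves out the trace distance and the sandwiched R\'enyi divergences. It also does not say which generators admit such anchors, or how many. Its example, with two reversals, is a floating-point candidate.

We extend the anchors to all monotone divergences and count them. The order is certified by a channel that fixes the steady state and converts one path into the other. We find the exact high-contrast count for every relaxing generator. We then find sharp dimensional limits under detailed balance and for arbitrary nonoscillating relaxation, where the count depends strongly on the required contrast. Finally we evaluate the count for the trapped-ion generator of Ref.~\cite{Salazar}.

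\textit{Universal-order criterion.---}
Fix a faithful (full-rank) state $\omega$ in dimension $d\ge2$, with eigenvalues $\omega_i$ and $w:=\min_i\omega_i$. Let $\mathcal C_\omega$ be the set of channels that fix $\omega$. Two faithful states have deviations $X:=\rho_A-\omega$ and $Y:=\rho_B-\omega$ in the real space $\cV$ of traceless Hermitian matrices, whose dimension is $n:=d^2-1$.

A \emph{monotone} is a real function $D$ on faithful states that does not increase under $\mathcal C_\omega$. It is \emph{strict} if $D(\omega+rX)<D(\omega+X)$ whenever $X\ne0$ and $0\le r<1$. A \emph{convex divergence} is a convex monotone that is zero at $\omega$ and positive elsewhere. Convex divergences and their strictly increasing functions are strict. Strict monotones therefore include the normalized Petz family, the trace and Bures distances, and the sandwiched R\'enyi divergences of order $\alpha\ge1/2$.

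For $X\ne0$, define the conversion ratio
\begin{equation}
 c(X,Y):=\min\{r\ge0:\ Y=r\Phi(X),\ \Phi\in\mathcal C_\omega\},
 \label{eq:c}
\end{equation}
and set $c(0,Y):=\infty$. This is a semidefinite program in the Choi matrix of $r\Phi$. It decides the common order:
\begin{equation}
 \begin{gathered}
 D(\rho_B)<D(\rho_A)\ \text{for all strict monotones}\\
 \Longleftrightarrow\quad c(X,Y)<1.
 \end{gathered}
 \label{eq:complete}
\end{equation}
Moreover, for $X\ne0$, $c(X,Y)$ is the largest value of $D(\rho_B)/D(\rho_A)$ over convex divergences. Equation~\eqref{eq:complete} is a strict form of the standard comparison of state pairs by channels \cite{Blackwell,AlbertiUhlmann,Renes,Gour}, and we use it as a tool. Its companion is the estimate
\begin{equation}
 \frac{\|Y\|_1}{\|X\|_1}\le c(X,Y)\le\frac1w\,\frac{\|Y\|_1}{\|X\|_1}.
 \label{eq:sandwich}
\end{equation}

Now let both states evolve under a time-independent Lindblad generator $\cL$ that is \emph{relaxing}, meaning that every state converges to $\omega$. For $0<r\le1$, the pair has $k$ \emph{universal reversals at ratio $r$} if there are anchor times $0\le t_0<\dots<t_k$ such that, possibly after exchanging $A$ and $B$,
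\begin{equation}
 \begin{aligned}
 c\bigl(X(t_j),Y(t_j)\bigr)&<r\quad(j\text{ even}),\\
 c\bigl(Y(t_j),X(t_j)\bigr)&<r\quad(j\text{ odd}).
 \end{aligned}
 \label{eq:anchors}
\end{equation}
Every continuous strict monotone then crosses in each interval $(t_{j-1},t_j)$. Small $r$ means high contrast: at each anchor, every convex divergence separates the paths by more than a factor $1/r$. Condition~\eqref{eq:anchors} survives small changes of the preparations.

Let $\cN_r(\cL)$ be the supremum of $k$ over faithful initial pairs. Let $\NP(\cL)$ be the same supremum for the anchors of Ref.~\cite{Salazar}, where only the normalized Petz divergences must alternate strictly. Then $\cN_r\le\cN_1\le\NP$.

\textit{Reversal count for a given generator.---}
Let $-\kappa_1>\dots>-\kappa_N$ be the distinct real parts of the eigenvalues of $\cL$ on $\cV$. Let $m_a$ be the size of the largest Jordan block whose eigenvalue has real part $-\kappa_a$, and put
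\begin{equation}
 \nu(\cL):=\sum_{a=1}^N(2m_a-1)-1.
 \label{eq:nu}
\end{equation}
Our first main result is that, for every relaxing generator, there is $r_0(\cL)>0$ such that
\begin{equation}
 \begin{aligned}
 \cN_r(\cL)&\ge\nu(\cL)\quad\text{for all }0<r\le1,\\
 \cN_r(\cL)&=\nu(\cL)\quad\text{for }0<r\le r_0(\cL).
 \end{aligned}
 \label{eq:main}
\end{equation}
Degenerate, complex, and defective spectra are all allowed. Three distinct decay rates already guarantee a universal multi-Mpemba effect on an open set of initial pairs. A single exceptional point of order $m$ guarantees $2m-2$ reversals.

In the construction, successively slower modes dominate in turn and favor the two paths alternately. Within a Jordan block, the amplitudes of the paths are polynomials with interlacing zeros. Supplemental Material gives this construction and the matching upper bound.

\textit{Detailed balance.---}
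Suppose $\cL=-i[H,\cdot\,]+\cD$, where $[H,\omega]=0$ and the two terms commute. We speak of GNS or KMS detailed balance if the generator $\cD$ is self-adjoint for, respectively,
\begin{equation}
 \begin{aligned}
 \langle X,Y\rangle_{\rm GNS}&:=\Tr(X^\dagger Y\omega^{-1}),\\
 \langle X,Y\rangle_{\rm KMS}&:=\Tr(X^\dagger\omega^{-1/2}Y\omega^{-1/2}).
 \end{aligned}
 \label{eq:inner}
\end{equation}
Davies generators without the Lamb shift are of GNS type \cite{Davies,Alicki}. Reversible classical chains are the analogous case on diagonal matrices, where $n=d-1$.

Our second main result is that detailed balance removes the dependence on contrast:
\begin{equation}
 \cN_r(\cL)=N-1\qquad\text{for all }0<r\le1.
 \label{eq:db}
\end{equation}
In the GNS and classical cases, $\NP=N-1$ as well. For every faithful $\omega$, the largest count in each class is
\begin{equation}
 \max_{\cL}\cN_r=
 \begin{cases}
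 d-2,&\text{classical},\\
 d^2-2-p(\omega),&\text{GNS},\\
 d^2-2,&\text{KMS},
 \end{cases}
 \label{eq:dbmax}
\end{equation}
where $p(\omega)$ counts the pairs $i<j$ with $\omega_i\ne\omega_j$. For a qutrit with nondegenerate $\omega$, the three values are $1$, $4$, and $7$.

The classical and KMS maxima need no special preparations. Take any faithful pair with linearly independent $X,Y$ and $c(X,Y)<1$, and any times $0=t_0<\dots<t_{n-1}$. Some KMS generator makes these times universal anchors. For diagonal states, some reversible chain does so with $n=d-1$. The hypotheses hold for hot and warm Gibbs states at any temperatures $T_h>T_w>T_{\rm bath}>0$, provided there are at least three distinct energies. This raises the single thermal reversal of Ref.~\cite{VuHayakawa} to the optimal $d-2$, and to $d^2-2$ for a quantum bath.

A qubit shows the effect at large amplitude. Let the three Bloch components decay at rates $1,2,3$, and start from the Bloch vectors $(\sqrt3,0,4)/5$ and $(0,4,0)/5$. Their squared lengths differ by $s(4s-1)(4s-3)/25$ with $s=e^{-2t}$. For $\omega=I/2$, $c$ is the ratio of Bloch lengths, so this pair attains $d^2-2=2$.

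\textit{Overdamped relaxation and contrast.---}
Oscillating modes can produce repeated crossings \cite{Chatterjee,MaLiu,Berx}, and they allow $\cN_r=\infty$ already for a qubit. We therefore consider \emph{overdamped} generators, meaning relaxing generators with real spectrum. Their eigenmodes need not be orthogonal. In this section, maxima run over all overdamped generators with steady state $\omega$.

Our third main result has three parts. For every faithful $\omega$, the Petz anchors obey the sharp limit
\begin{equation}
 \max_{\cL}\NP=\frac{d^2(d^2-1)}2-1.
 \label{eq:petz}
\end{equation}
This is $5$ for a qubit and $35$ for a qutrit, although these systems have only three and eight decay modes.

Asymptotically, just as many reversals can be universal. Put $n_1:=d^2-1-(4d-1)\lceil\log_2d\rceil$. For $\omega=I/d$ and $n_1\ge1$,
\begin{equation}
 \frac{n_1(n_1+1)}2-1\le\max_{\cL}\cN_1\le\frac{d^2(d^2-1)}2-1.
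 \label{eq:quartic}
\end{equation}
The largest universal count in dimension $d$ is thus $\tfrac12d^4[1-O(d^{-1}\log d)]$. For $\omega=I/2$ it is exactly $5$.

Such counts require a contrast that vanishes as $d$ grows. For every faithful $\omega$ and every $0<r<1$,
\begin{equation}
 2d^2-4\le\max_{\cL}\cN_r\le\frac{2d^2-4}{1-\frac4\pi\arctan r}.
 \label{eq:tradeoff}
\end{equation}
For $r\le1/(3d^2)$ the maximum is exactly $2d^2-4$. It is attained at an exceptional point of order $d^2-1$.

The two orders of growth have different origins. A squared distance contains all pairwise sums of decay rates, and nonorthogonal modes let each sum control one anchor. A contrast bounded away from unity can instead be detected by a random linear observable, which contains only the rates themselves. Supplemental Material proves Eqs.~\eqref{eq:petz}--\eqref{eq:tradeoff} along these lines.

\textit{Application: Trapped-ion generator.---}
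The ideal qutrit model of Refs.~\cite{Xia,Salazar} has
\begin{equation}
 \begin{gathered}
 H=\sum_{\alpha=1}^2\frac{\Omega_\alpha}2\bigl(|0\rangle\langle\alpha|+|\alpha\rangle\langle0|\bigr),\quad
 J_\alpha=\sqrt{\gamma_\alpha}\,|0\rangle\langle\alpha|,\\
 (\Omega_1,\Omega_2,\gamma_1,\gamma_2)=(1,\ 0.06,\ 2,\ 0.0015).
 \end{gathered}
 \label{eq:model}
\end{equation}
On $\cV$, its characteristic polynomial is the product of a cubic and a quintic with rational coefficients. Ten sign evaluations isolate six distinct real roots in $(-1,0)$. The remaining two roots form a complex pair with real part below $-1.27$. Hence $N=7$, every $m_a=1$, and
\begin{equation}
 \nu(\cL)=6.
 \label{eq:six}
\end{equation}
At any prescribed contrast, an open set of initial pairs therefore has six reversals for all strict monotones under this unmodified generator. At sufficiently high contrast, no pair has seven. These pairs are mixed states built from the decay modes. We do not certify the particular pair proposed in Ref.~\cite{Salazar}.

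\textit{Discussion and outlook.---}
Measure-independent multi-Mpemba effects occur for every relaxing generator that has a faithful steady state and at least three decay rates. Their number also tests the dynamics. More than $d-2$ reversals exclude a reversible $d$-state chain. More than $d^2-2$ exclude detailed balance in the sense of Eq.~\eqref{eq:inner}. A count above the upper bound in Eq.~\eqref{eq:tradeoff} excludes every overdamped Lindblad model in dimension $d$.

The extremal examples need not be easy to observe. Since the trace distance contracts, Eq.~\eqref{eq:anchors} makes the larger of the two distances at $t_j$ at most $r^j$ times its value at $t_0$. Our constructions also use widely separated amplitudes and, when the generator is designed, strong uniform damping. We have not optimized the size of the late signals.

One count remains open. For overdamped generators with a general $\omega$, we place $\max\cN_1$ between $2d^2-4$ and the value in Eq.~\eqref{eq:petz}. We determine it only at $\omega=I/d$, exactly for a qubit and asymptotically for large $d$.

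\textit{Data availability.---}All results are analytical. No simulations or experimental data were used.

\begin{thebibliography}{99}
\bibitem{Mpemba} E. B. Mpemba and D. G. Osborne, Phys. Educ. \textbf{4}, 172 (1969).
\bibitem{LuRaz} Z. Lu and O. Raz, Proc. Natl. Acad. Sci. USA \textbf{114}, 5083 (2017).
\bibitem{Carollo} F. Carollo, A. Lasanta, and I. Lesanovsky, Phys. Rev. Lett. \textbf{127}, 060401 (2021).
\bibitem{Ares} F. Ares, P. Calabrese, and S. Murciano, Nat. Rev. Phys. \textbf{7}, 451 (2025).
\bibitem{Teza} G. Teza, J. Bechhoefer, A. Lasanta, O. Raz, and M. Vucelja, Phys. Rep. \textbf{1164}, 1 (2026).
\bibitem{Chatterjee} A. K. Chatterjee, S. Takada, and H. Hayakawa, Phys. Rev. A \textbf{110}, 022213 (2024).
\bibitem{MaLiu} W. Ma and J. Liu, arXiv:2508.17575.
\bibitem{Chalas} K. Chalas, F. Ares, C. Rylands, and P. Calabrese, J. Stat. Mech. (2024) 103101.
\bibitem{Xia} Xia \emph{et al.}, trapped-ion multi-Mpemba experiment (2026), as cited in Ref.~\cite{Salazar}, from which we take the model.
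\bibitem{VuHayakawa} T. Van Vu and H. Hayakawa, Phys. Rev. Lett. \textbf{134}, 107101 (2025).
\bibitem{Summer} A. Summer, M. Moroder, L. P. Bettmann, X. Turkeshi, I. Marvian, and J. Goold, Phys. Rev. X \textbf{16}, 011065 (2026).
\bibitem{Berx} J. Berx, T. Van Vu, and C. E. Fiore, arXiv:2612.19028.
\bibitem{BenAbdallah} P. Ben-Abdallah, Phys. Rev. B \textbf{114}, 074306 (2026).
\bibitem{Pardhi} U. Pardhi, arXiv:2612.47761.
\bibitem{Salazar} D. S. P. Salazar, Divergence Geometry of Quantum Multi-Mpemba Effects, arXiv:2609.20320.
\bibitem{Blackwell} D. Blackwell, Ann. Math. Stat. \textbf{24}, 265 (1953); E. Ruch, R. Schranner, and T. H. Seligman, J. Chem. Phys. \textbf{69}, 386 (1978).
\bibitem{AlbertiUhlmann} P. M. Alberti and A. Uhlmann, Rep. Math. Phys. \textbf{18}, 163 (1980).
\bibitem{Renes} J. M. Renes, J. Math. Phys. \textbf{57}, 122202 (2016).
\bibitem{Gour} G. Gour, D. Jennings, F. Buscemi, R. Duan, and I. Marvian, Nat. Commun. \textbf{9}, 5352 (2018).
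\bibitem{Davies} E. B. Davies, Commun. Math. Phys. \textbf{39}, 91 (1974).
\bibitem{Alicki} R. Alicki, Rep. Math. Phys. \textbf{10}, 249 (1976).
\bibitem{PolyaSzego} G. P\'olya and G. Szeg\H{o}, \emph{Problems and Theorems in Analysis II} (Springer, 1976), Part V, Problem 75.
\bibitem{LR} A. Lesniewski and M. B. Ruskai, J. Math. Phys. \textbf{40}, 5702 (1999).
\bibitem{Temme} K. Temme, M. J. Kastoryano, M. B. Ruskai, M. M. Wolf, and F. Verstraete, J. Math. Phys. \textbf{51}, 122201 (2010).
\bibitem{Viro} O. Viro, Dequantization of real algebraic geometry on logarithmic paper, arXiv:math/0011163.
\bibitem{Watrous} J. Watrous, \emph{The Theory of Quantum Information} (Cambridge University Press, 2018), Sec.~4.3.
\bibitem{Milnor} J. W. Milnor, Ann. Math. \textbf{52}, 248 (1950); see also D. Novikov and S. Yakovenko, arXiv:2302.03513.
\end{thebibliography}

\clearpage
\onecolumngrid
\section*{Supplemental Material}

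\section{Conversion ratio and basic tools}

We first prove Eq.~\eqref{eq:sandwich}. The lower bound is contractivity of the trace norm. The channel $Z\mapsto\omega\Tr Z$ gives $c(X,0)=0$, so let $Y\ne0$ and put $Y':=2wY/\|Y\|_1$. Since $Y$ is traceless, $\|Y'\|_\infty\le w$. Let $P$ project onto the positive part of $X$, and put $s:=\Tr P\omega$. Measure $\{P,I-P\}$ and prepare, according to the outcome, the state $\omega+(1-s)Y'$ or $\omega-sY'$. This channel fixes $\omega$ and sends $X$ to
\[
 \Tr(PX)\,Y'=\frac{w\|X\|_1}{\|Y\|_1}\,Y,
\]
which proves the upper bound.

The set $K_X:=\{\Phi(X):\Phi\in\mathcal C_\omega\}$ is compact, convex, and mapped into itself by $\mathcal C_\omega$. By the construction above it contains a neighborhood of $0$, and $c(X,\cdot)$ is its gauge. Hence $D_X(\rho):=c(X,\rho-\omega)$ is a convex divergence, with $D_X(\rho_A)=1$ and $D_X(\rho_B)=c(X,Y)$. This proves the forward implication in Eq.~\eqref{eq:complete}. Conversely, if $Y=r\Phi(X)$ with $r<1$, then $\rho_B=\Phi(\omega+rX)$, so
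\[
 D(\rho_B)\le D(\omega+rX)<D(\rho_A)
\]
for every strict monotone. For $X=0$, both sides of Eq.~\eqref{eq:complete} are false.

If $r=c(X,Y)\le1$, convexity gives $D(\rho_B)\le rD(\rho_A)$ for every convex divergence, with equality for $D_X$. The description of $c$ as a largest ratio of divergences is meant, and used, only in this range $c\le1$.

Composition of channels gives $c(X',Y')\le c(X',X)\,c(X,Y')$. Subadditivity of the gauge and Eq.~\eqref{eq:sandwich} then give
\begin{equation}
 c(X',Y')\le\left(1+\frac{\|X-X'\|_1}{w\|X'\|_1}\right)
 \left(c(X,Y)+\frac{\|Y-Y'\|_1}{w\|X\|_1}\right).
 \label{SM:open}
\end{equation}
Thus finitely many anchor inequalities form an open condition. Also $c(\eta X,\eta Y)=c(X,Y)$ for $\eta>0$. We may therefore construct arbitrary $X,Y\in\cV$ and rescale them at the end so that both initial states are faithful. They stay faithful, because the evolution preserves any bound $\rho\ge\epsilon\omega$.

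We use three further tools.

\emph{Zero count.} A nonzero function $\sum_aP_a(t)e^{\mu_at}$, with distinct real $\mu_a$ and real polynomials $P_a$ of degree less than $d_a$, has at most $\sum_ad_a-1$ real zeros \cite{PolyaSzego}. In particular, take a constant-coefficient linear differential equation in dimension $K$ with real spectrum. A linear functional of a solution either vanishes identically or has at most $K-1$ zeros.

\emph{Quadratic divergences.} The normalized Petz family consists of the averages, over probability measures on $0\le\lambda\le1$, of the kernels \cite{LR,Salazar}
\begin{equation}
 \chi_\lambda^2(\rho\Vert\omega)=\Tr\bigl\{Z\,[(1-\lambda)L_\rho+\lambda R_\omega]^{-1}(Z)\bigr\},\qquad Z=\rho-\omega.
 \label{SM:kernel}
\end{equation}
Here $L$ and $R$ denote left and right multiplication. The member $\chi_1^2$ equals $\langle Z,Z\rangle_{\rm GNS}$. Both norms defined by Eq.~\eqref{eq:inner} contract on $\cV$ under $\mathcal C_\omega$ \cite{LR,Temme}.

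\emph{Realization of a linear flow.} Let $M$ be any real-linear map on $\cV$, extended complex-linearly to traceless matrices. Define
\begin{equation}
 \Psi(Z):=\omega\Tr Z+\gamma^{-1}M(Z-\omega\Tr Z),\qquad
 \cL:=\gamma(\Psi-\mathrm{id}).
 \label{SM:realize}
\end{equation}
The map $\Psi$ preserves trace and Hermiticity. Its Choi matrix tends to $I\otimes\omega>0$ as $\gamma\to\infty$. For large $\gamma$, $\Psi$ is therefore a channel, and $\cL$ is a relaxing Lindblad generator with $\cL\omega=0$ and $\cL|_{\cV}=M-\gamma$. The factor $e^{-\gamma t}$ is common to both paths and does not change $c$. So the anchors of any flow $e^{tM}$ are anchors of a physical evolution.

In both inner products of Eq.~\eqref{eq:inner}, $\omega$ is orthogonal to the traceless matrices. Hence $\cL$ is self-adjoint whenever $M$ is. If $M$ acts on the diagonal part of $\cV$ only, the same formula gives a stochastic matrix $\Psi$ with positive entries, and $\cL$ is a classical rate matrix.

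\section{Exact count for a given generator}

We prove Eq.~\eqref{eq:main}. Write $\cV=\bigoplus_a\cV_a$, where $\cV_a$ is the real invariant subspace for the eigenvalues with real part $-\kappa_a$. The real Jordan form gives $\cL|_{\cV_a}=-\kappa_a+S_a+T_a$. Here $S_a$ and $T_a$ commute, $T_a^{m_a}=0\ne T_a^{m_a-1}$, and $S_a$ is antisymmetric for a suitable inner product on $\cV_a$. Declare the subspaces mutually orthogonal, and write $|\cdot|$ for the resulting norm. Then
\begin{equation}
 |e^{t\cL}Z|^2=\sum_ae^{-2\kappa_at}\,|e^{tT_a}Z_a|^2,\qquad Z=\sum_aZ_a.
 \label{SM:norm}
\end{equation}
Fix constants $C_\pm>0$ with $C_-|Z|\le\|Z\|_1\le C_+|Z|$, and put $r_0:=C_-/C_+$.

\emph{Upper bound.} If $c(X,Y)<r_0$, Eq.~\eqref{eq:sandwich} gives $|Y|<|X|$. Thus $k$ reversals at ratio $r\le r_0$ force $k$ zeros of the nonzero function $|X(t)|^2-|Y(t)|^2$. By Eq.~\eqref{SM:norm}, this function has the form $\sum_aP_a(t)e^{-2\kappa_at}$ with $\deg P_a\le2m_a-2$. The zero count gives $k\le\nu(\cL)$.

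\emph{Lower bound for one rate.} Fix $r$ and put $\varepsilon:=rwr_0$. By Eq.~\eqref{eq:sandwich}, it suffices to find times at which
\begin{equation}
 |Y(t)|<\varepsilon|X(t)|\quad\text{and}\quad|X(t)|<\varepsilon|Y(t)|
 \label{SM:alternate}
\end{equation}
hold alternately. We first find $2m_a-1$ such times for a pair in $\cV_a$. Drop the index $a$, and choose $Z$ with $T^{m-1}Z\ne0$. For a polynomial $f$ of degree less than $m$ and a scale $\Lambda>0$, put
\[
 Z_f(t):=\sum_{j=0}^{m-1}\Lambda^{-j}f^{(j)}(t/\Lambda)\,T^{m-1-j}Z.
\]
Differentiation gives $\dot Z_f=TZ_f$, so $Z_f(t)=e^{tT}Z_f(0)$. For fixed $s$, $Z_f(\Lambda s)\to f(s)T^{m-1}Z$ as $\Lambda\to\infty$. Take
\[
 f(s)=\prod_{i=0}^{m-2}(s-2i-1),\qquad
 g(s)=\delta\prod_{i=0}^{m-2}(s-2i),
\]
where empty products equal $1$, and $\delta>0$ is so small that $|g(2m-2)|<\varepsilon|f(2m-2)|$. At the even integers $0\le s<2m-2$, only $g$ vanishes. At the odd ones, only $f$ vanishes. For large $\Lambda$, the pair $X=Z_f(0)$, $Y=Z_g(0)$ therefore satisfies Eq.~\eqref{SM:alternate} alternately at $t=0,\Lambda,\dots,(2m-2)\Lambda$.

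\emph{Joining the rates.} We proceed from the fastest rate to the slowest. Suppose a pair $X,Y\in\bigoplus_{b>a}\cV_b$ alternates at times $t_0<\dots<t_k$. Let $X',Y'\in\cV_a$ be the pair just constructed, with times $t'_j$. Exchange $X'$ and $Y'$ if necessary, so that their first order is opposite to the order of $X,Y$ at $t_k$. Choose $\kappa_a<\mu<\kappa_{a+1}$ and set
\[
 X_\tau:=X+e^{-\mu\tau}e^{-\tau\cL}X',\qquad
 Y_\tau:=Y+e^{-\mu\tau}e^{-\tau\cL}Y'.
\]
As $\tau\to\infty$, the added terms tend to zero because $\mu>\kappa_a$. The old inequalities therefore persist. Because $\mu<\kappa_{a+1}$,
\[
 e^{\mu\tau}e^{(\tau+t'_j)\cL}X_\tau\longrightarrow e^{t'_j\cL}X',
\]
and likewise for $Y_\tau$. For large $\tau>t_k$, the times $\tau+t'_j$ thus extend the alternation by $2m_a-1$ anchors. Induction gives $\sum_a(2m_a-1)$ anchors, which proves Eq.~\eqref{eq:main}. The proof applies unchanged to a classical chain on the diagonal part of $\cV$.

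\section{Detailed balance and thermal preparations}

The Hamiltonian term is anti-self-adjoint for both inner products, because $[H,\omega]=0$. It commutes with the self-adjoint $\cD$. Hence $\cL$ is normal, all $m_a=1$, and the $-\kappa_a$ are the eigenvalues of $\cD$ on $\cV$. Equation~\eqref{eq:main} gives $\cN_r\ge N-1$. In the relevant inner product,
\[
 \langle X(t),X(t)\rangle-\langle Y(t),Y(t)\rangle
 =\sum_{a=1}^N\bigl(\langle X_a,X_a\rangle-\langle Y_a,Y_a\rangle\bigr)e^{-2\kappa_at}.
\]
The squared norm is a convex divergence, and this difference changes sign at most $N-1$ times. This proves Eq.~\eqref{eq:db}. In the GNS and classical cases the squared norm is $\chi_1^2$, so the same bound holds for $\NP$.

\emph{Maxima.} Always $N\le n$. Equality is obtained from Eq.~\eqref{SM:realize} with a KMS-symmetric $M$ of simple spectrum, acting on $\cV$ or on its diagonal part. This gives the first and third lines of Eq.~\eqref{eq:dbmax}.

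For the second line we recall the modular symmetry of GNS generators \cite{Alicki}. Self-adjointness means $\cD R_\omega=R_\omega\cD^*$, where $\cD^*$ is the Hilbert--Schmidt adjoint. Both maps preserve Hermiticity, so also $\cD L_\omega=L_\omega\cD^*$. Hence $\cD$ commutes with $L_\omega R_\omega^{-1}$ and preserves each space
\[
 \mathcal W_s:=\operatorname{span}\{|i\rangle\langle j|:\omega_i/\omega_j=s\},
\]
where $|i\rangle$ is an eigenbasis of $\omega$. Hermitian conjugation maps $\mathcal W_s$ onto $\mathcal W_{1/s}$, so $\cD$ has the same real eigenvalues on both. The spaces with $s>1$ have total dimension $p(\omega)$. Therefore $N\le n-p(\omega)$.

To attain this bound, define a basis $\{E_l\}$ of $\cV$ that we also use below. It consists of $d-1$ traceless diagonal matrices, orthonormal for $\sum_ix_iy_i/\omega_i$, and for each $i<j$ the two matrices
\begin{equation}
 |i\rangle\langle j|+|j\rangle\langle i|,\qquad
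 \mathrm i\bigl(|i\rangle\langle j|-|j\rangle\langle i|\bigr).
 \label{SM:basis}
\end{equation}
Let $M$ be diagonal in this basis. Give the two matrices of a pair the same eigenvalue when $\omega_i\ne\omega_j$, and let there be no other coincidences. For such a pair, $|i\rangle\langle j|$ and $|j\rangle\langle i|$ are GNS-orthogonal eigenvectors. When $\omega_i=\omega_j$, the matrices in Eq.~\eqref{SM:basis} are themselves GNS-orthogonal. So $M$ is GNS-self-adjoint and has $n-p(\omega)$ distinct eigenvalues. This completes Eq.~\eqref{eq:dbmax}.

\emph{Prescribed states and times.} Let $X,Y$ be linearly independent with $c(X,Y)<1$, and let $0=t_0<\dots<t_{n-1}$. Use the KMS inner product on $\cV$, or on its diagonal part. In $\mathbb R^n$, with orthonormal basis $e_0,\dots,e_{n-1}$, set
\[
 x=x_0e_0+\sum_{k\ge2\text{ even}}a_ke_k,\qquad
 y=y_0e_0+y_1e_1+\sum_{k\ge3\text{ odd}}a_ke_k,\qquad
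 a_k:=e^{-\Lambda(t_k^2-t_1^2)}.
\]
Determine $x_0>0$, $y_0$, and $y_1>0$ successively from
\[
 |x|^2=\langle X,X\rangle,\qquad x_0y_0=\langle X,Y\rangle,\qquad|y|^2=\langle Y,Y\rangle.
\]
This is possible for large $\Lambda$, because $a_k\to0$ and $X,Y$ are independent. All three numbers converge as $\Lambda\to\infty$, and $y_1$ has a positive limit. The Gram matrices agree, so an isometry identifies $(x,y)$ with $(X,Y)$.

Define the symmetric map $Me_k:=2\Lambda t_ke_k$. Under $e^{tM}$, the $e_0$ components stay bounded. For $k\ge1$, the $e_k$ component occurs in only one path and has size
\[
 e^{\Lambda(t_1^2+t^2)}\,e^{-\Lambda(t-t_k)^2},
\]
multiplied by $y_1$ when $k=1$. At $t=t_j$ with $j\ge1$, component $j$ dominates all others as $\Lambda\to\infty$. It belongs to $y$ for odd $j$ and to $x$ for even $j$. By Eq.~\eqref{eq:sandwich}, all these times are anchors for large $\Lambda$, and $t_0=0$ is an anchor by assumption. Equation~\eqref{SM:realize} supplies the generator.

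\emph{Gibbs states.} Let $\omega$, $\rho_B$, $\rho_A$ have inverse temperatures $\beta>\beta_w>\beta_h$, and order the energies as $\epsilon_1\ge\dots\ge\epsilon_d$. A linear dependence between $X$ and $Y$ would give a nonzero combination of three exponentials in $\epsilon$ that vanishes at three distinct energies. The zero count excludes this.

For $1\le s<d$, let $F_s(\beta')$ be the Gibbs probability of the first $s$ levels. Its derivative is $-F_s(1-F_s)$ times the difference between the conditional mean energies of the first $s$ levels and of the others. That difference is positive, so $F_s$ strictly decreases. Hence there is $0<r<1$ with
\[
 F_s(\beta_w)-F_s(\beta)\le r\,[F_s(\beta_h)-F_s(\beta)]\qquad(1\le s<d).
\]
The likelihood ratios of $\omega+Y$ and $\omega+rX$ to $\omega$ are both nonincreasing in this order. The inequalities therefore say that the Lorenz curve of $\omega+rX$ lies above that of $\omega+Y$. By the thermomajorization theorem \cite{Blackwell}, a stochastic matrix fixing $\omega$ maps the first state to the second. Thus $c(X,Y)\le r<1$, which is the strict form of the initial order noted in Ref.~\cite{VuHayakawa}.

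\section{Nonorthogonal modes and the Petz maximum}

\emph{Upper bound.} The difference of $\chi_1^2$ between the paths is a linear functional of $X(t)^{\otimes2}-Y(t)^{\otimes2}$. This symmetric tensor solves a linear differential equation in dimension $n(n+1)/2$, whose eigenvalues are sums of two eigenvalues of $\cL$. For overdamped $\cL$ they are real. The zero count gives $\NP\le n(n+1)/2-1$, with or without Jordan blocks. This proves the upper bounds in Eqs.~\eqref{eq:petz} and \eqref{eq:quartic}.

\emph{Triangular construction.} Both lower bounds use the following statement. Let $m\ge1$ and $K:=m(m+1)/2$. List the pairs $1\le l\le j\le m$ in lexicographic order as $(l_k,j_k)$, with $k=0,\dots,K-1$. For any times $t_0<\dots<t_{K-1}$ and any $\varepsilon>0$, there are a map $M_1$ on $\mathbb R^m$ with simple real spectrum and two solutions $u,v$ of $\dot x=M_1x$ such that
\begin{equation}
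 (-1)^k\,\varepsilon\,u_{l_k}(t_k)\,v_{l_k}(t_k)>\sum_{l\ne l_k}|u_l(t_k)\,v_l(t_k)|
 \qquad\text{for all }k.
 \label{SM:dominant}
\end{equation}

We first arrange that one exponential dominates at each time, a familiar device in real algebraic geometry \cite{Viro}. The numbers $\sigma_k:=-2^{-l_k}-2^{-j_k}$ strictly increase with $k$. Choose $b_k$ so that consecutive lines $\ell_k(t):=\sigma_kt+b_k$ and $\ell_{k+1}(t)$ meet at $(t_k+t_{k+1})/2$. Then $\ell_{i+1}(t_k)-\ell_i(t_k)$ is positive for $i<k$ and negative for $i\ge k$. So $\ell_k$ is the unique highest line at $t_k$. Put
\[
 \mu_j:=-\Lambda2^{-j},\qquad q_{l_kj_k}:=(-1)^ke^{\Lambda b_k},\qquad
 F_l(t):=\sum_{j\ge l}q_{lj}\,e^{(\mu_l+\mu_j)t}.
\]
The terms of these sums are $(-1)^ie^{\Lambda\ell_i(t)}$, each occurring once. Fix $\Lambda$ so large that Eq.~\eqref{SM:dominant} holds with $F_l$ in place of $u_lv_l$.

It remains to approximate all the $F_l$ by products of coordinates of two solutions. For $\delta>0$, the vectors $R_j:=\sum_{l\le j}\delta^{-l}q_{lj}e_l$ form a triangular basis of $\mathbb R^m$. Define $M_1R_j:=\mu_jR_j$ and
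\[
 u(t):=\sum_je^{\mu_jt}R_j,\qquad
 v(t):=\sum_j\frac{\delta^{2j}}{q_{jj}}\,e^{\mu_jt}R_j.
\]
Their coordinates satisfy
\[
 u_l(t)v_l(t)=\Bigl(\sum_{j\ge l}q_{lj}e^{\mu_jt}\Bigr)
 \Bigl(e^{\mu_lt}+\sum_{j>l}\delta^{2(j-l)}\frac{q_{lj}}{q_{jj}}e^{\mu_jt}\Bigr)
 \longrightarrow F_l(t)\qquad(\delta\to0).
\]
A sufficiently small $\delta$ gives Eq.~\eqref{SM:dominant}.

\emph{Attaining the Petz bound.} Equation~\eqref{SM:kernel} gives the local expansion \cite{Salazar}
\[
 \chi_\lambda^2(\omega+\eta Z\Vert\omega)=\eta^2G_\lambda(Z)+O(\eta^3),\qquad
 G_\lambda(Z):=\sum_{ij}\frac{|Z_{ij}|^2}{(1-\lambda)\omega_i+\lambda\omega_j}.
\]
The remainder is uniform in $\lambda$, because $(1-\lambda)L_\omega+\lambda R_\omega\ge w$. The basis $\{E_l\}$ diagonalizes all these forms at once:
\[
 G_\lambda\Bigl(\sum_lz_lE_l\Bigr)=\sum_lg_l(\lambda)z_l^2,\qquad1\le g_l(\lambda)\le2/w.
\]
Apply Eq.~\eqref{SM:dominant} with $m=n$, $\varepsilon=w/2$, and any nonnegative times. Identify $e_l$ with $E_l$, and realize $M_1$ by Eq.~\eqref{SM:realize}. For the paths
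\[
 X(t)=\eta e^{-\gamma t}[u(t)+v(t)],\qquad Y(t)=\eta e^{-\gamma t}[u(t)-v(t)],
\]
the kernel difference at $t_k$ is
\[
 4\eta^2e^{-2\gamma t_k}\sum_lg_l(\lambda)\,u_l(t_k)v_l(t_k)+O(\eta^3).
\]
By Eq.~\eqref{SM:dominant}, $(-1)^k$ times the sum has a positive lower bound independent of $\lambda$. For small $\eta$, every kernel difference, and hence every Petz difference, has sign $(-1)^k$ at $t_k$. This proves Eq.~\eqref{eq:petz}.

For $\omega=I/2$, elements of $\cV$ with equal norm are unitarily equivalent. Together with Eq.~\eqref{eq:sandwich}, this shows that $c(X,Y)$ is the ratio of Bloch lengths. The order given by $\chi_1^2$ is then universal, so $\max\cN_1=\max\NP=5$.

\section{Quartically many universal reversals}

We prove the lower bound in Eq.~\eqref{eq:quartic}. Let $\omega=I/d$, and let $\Sigma_s(Z)$ be the sum of the $s$ largest eigenvalues of $Z\in\cV$. Uhlmann's theorem states that if $\Sigma_s(Y)\le\Sigma_s(X)$ for $1\le s<d$, then a mixture of unitary channels maps $X$ to $Y$ \cite{Watrous}. Strict inequalities persist when $X$ is replaced by $rX$ with $r<1$ close to $1$. Thus
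\begin{equation}
 \Sigma_s(Y)<\Sigma_s(X)\ \ \text{for all }1\le s<d
 \quad\Longrightarrow\quad c(X,Y)<1.
 \label{SM:kyfan}
\end{equation}

We add small coherences to a diagonal background $Z(t)$ shared by both paths. A coherence between the largest and the smallest diagonal entry raises all the sums $\Sigma_s$ at once. We therefore need a background that makes every pair of indices extreme at some time and uses few modes.

\emph{The background.} Let $y(t)$ be the polynomial of degree at most $2d-1$ with $y(i-\frac14)=0$ and $y(i+\frac14)=d+1$ for $i=1,\dots,d$. For any $i,i'\in\{1,\dots,d\}$, the intermediate value theorem gives a time $\tau_{ii'}$ with $|\tau_{ii'}-i|<\frac14$ and $y(\tau_{ii'})=i'$.

For $b=1,\dots,\lceil\log_2d\rceil$, let $I_b$ be the set of indices $i$ for which the $b$th binary digit of $i-1$ is $1$. Define
\[
 P_i^b(t):=\begin{cases}C-(t-i)^2,&i\in I_b,\\ -C+(y(t)-i)^2,&i\notin I_b,\end{cases}
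\]
where $C$ exceeds all these squares on $[0,d+1]$. If $i\in I_b$ and $i'\notin I_b$, the vector $P^b(\tau_{ii'})$ has its unique maximum at $i$ and its unique minimum at $i'$. Any two distinct indices are separated by some $I_b$.

Put $s_b:=3(d+1)b$ and
\[
 Z_i(t):=\sum_be^{\Lambda(2s_bt-s_b^2)}P_i^b(t-s_b).
\]
The exponent equals $\Lambda[t^2-(t-s_b)^2]$. On $[s_b,s_b+d+1]$ the nearest center is $s_b$, so the weight of term $b$ dominates as $\Lambda\to\infty$. For large $\Lambda$, every unordered pair of indices is therefore the pair of unique extremes of $Z$ at one of the times $s_b+\tau_{ii'}$.

Add small multiples of $e^{2\Lambda s_1t}$ to the $Z_i$, so that all entries are distinct at these finitely many times. Then subtract their mean. We obtain a traceless diagonal matrix $Z(t)$ and, for each unordered pair $e$, an open interval $J_e\subset(0,\infty)$. On $J_e$ the entries of $Z(t)$ are distinct, and the two extreme entries have the indices in $e$. These intervals are disjoint.

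Every entry of $Z(t)$ is a linear combination of the functions $t^je^{2\Lambda s_bt}$ with $0\le j\le4d-2$. There are
\[
 n_0:=(4d-1)\lceil\log_2d\rceil=n-n_1
\]
such functions. Their vector $z(t)\in\mathbb R^{n_0}$ solves $\dot z=M_0z$, where $M_0$ has real spectrum.

\emph{The coherences.} List the $d(d-1)$ matrices of Eq.~\eqref{SM:basis} in the time order of their intervals $J_e$. Keep the first $n_1\le d(d-1)$ of them, relabel them $E_1,\dots,E_{n_1}$, and let $e(l)$ be the index pair of $E_l$. In the triangular construction, take $m=n_1$ and increasing times $t_k\in J_{e(l_k)}$. Choose $\varepsilon$ such that
\[
 0<\varepsilon\le\frac{\min_{i\ne i'}|Z_i(t_k)-Z_{i'}(t_k)|}{\max_{i,i'}|Z_i(t_k)-Z_{i'}(t_k)|}\qquad\text{for all }k.
\]
With the resulting $u,v$, set
\[
 X(t):=Z(t)+\eta\sum_l(u_l+v_l)E_l,\qquad
 Y(t):=Z(t)+\eta\sum_l(u_l-v_l)E_l.
\]

Fix $t=t_k$ and $1\le s<d$, and let $S$ index the $s$ largest entries of $Z$. For a Hermitian matrix $A$ with zero diagonal, nondegenerate perturbation theory gives
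\[
 \Sigma_s(Z+\eta A)=\Sigma_s(Z)+\eta^2\sum_{i\in S,\ i'\notin S}\frac{|A_{ii'}|^2}{Z_i-Z_{i'}}+O(\eta^3),
\]
since the terms with both indices in $S$ cancel. Hence
\[
 \Sigma_s(X)-\Sigma_s(Y)=4\eta^2\sum_lg_l^S\,u_lv_l+O(\eta^3).
\]
Here $g_l^S=1/|Z_i-Z_{i'}|$ if $S$ contains exactly one index of $e(l)=\{i,i'\}$, and $g_l^S=0$ otherwise. The pair $e(l_k)$ consists of the two extremes, so every such $S$ separates it. By the choice of $\varepsilon$, we have $0\le g_l^S\le g_{l_k}^S/\varepsilon$ for all $l$. Equation~\eqref{SM:dominant} now shows that the sum has sign $(-1)^k$ for every $s$. For small $\eta$, Eq.~\eqref{SM:kyfan} makes all $n_1(n_1+1)/2$ times alternating universal anchors.

\emph{The generator.} Define the linear map $\Pi:\mathbb R^{n_0}\oplus\mathbb R^{n_1}\to\cV$ by $\Pi(z(t),x)=Z(t)+\eta\sum_lx_lE_l$. The two paths are the images of the solutions $(z,u\pm v)$ of the flow generated by $M_0\oplus M_1$. Both spaces have dimension $n$, so there are invertible maps $\Pi'$ arbitrarily close to $\Pi$. By Eq.~\eqref{SM:open}, a sufficiently close $\Pi'$ keeps all the anchors. The new paths solve $\dot x=Mx$ with $M=\Pi'(M_0\oplus M_1)\Pi'^{-1}$, which has real spectrum. Equation~\eqref{SM:realize} turns this flow into an overdamped Lindblad evolution and proves Eq.~\eqref{eq:quartic}.

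\section{Contrast bound and oscillating modes}

For the lower bound in Eq.~\eqref{eq:tradeoff}, realize a single nilpotent Jordan block $M$ of size $n$. Equation~\eqref{eq:main} gives $\cN_r\ge2n-2=2d^2-4$.

The upper bound uses Crofton averaging over hyperplanes, as in Milnor's treatment of total curvature \cite{Milnor}. Let $\cL$ be overdamped, and let a pair have $k$ reversals at ratio $r<1$. Use the KMS inner product on $\cV$, with norm $|\cdot|$, and put $u:=X+Y$ and $v:=X-Y$. At an even anchor, contractivity gives $|Y|\le r|X|$ with $X\ne0$. So $u$ and $v$ are nonzero, and their angle $\theta$ satisfies
\[
 \cos\theta=\frac{|X|^2-|Y|^2}{|u|\,|v|}\ge\frac{|X|^2-|Y|^2}{|X|^2+|Y|^2}\ge\frac{1-r^2}{1+r^2}.
\]
Thus $\theta\le2\arctan r$. At an odd anchor, likewise, $\theta\ge\pi-2\arctan r$.

Choose $\xi$ uniformly on the unit sphere of $\cV$, and put $h_\xi(t):=\langle\xi,u(t)\rangle\langle\xi,v(t)\rangle$. At a fixed time, $h_\xi<0$ with probability $\theta/\pi$. Hence $h_\xi(t_j)$ fails to have sign $(-1)^j$ with probability at most $\frac2\pi\arctan r$. Each of the $k$ intervals between anchors therefore contains a zero of $h_\xi$ with probability at least $1-\frac4\pi\arctan r$.

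Almost surely, neither factor of $h_\xi$ vanishes identically, so each has at most $n-1$ zeros. Taking the expected number of zeros gives
\[
 k\Bigl(1-\frac4\pi\arctan r\Bigr)\le2n-2,
\]
which proves Eq.~\eqref{eq:tradeoff}. If $r\le1/(3d^2)$, then $\frac4\pi\arctan r<1/(2n-1)$. It follows that $k<2n-1$, so $k\le2d^2-4$.

The hypothesis of real spectrum cannot be dropped. Take two basis elements $E_1,E_2$, put $ME_1=\delta E_2$ and $ME_2=-E_1/\delta$, and let $M$ vanish on the others. Then $X(t)=E_1\cos t+\delta E_2\sin t$ and $Y(t)=X(t+\pi/2)$ are solutions. For any given $r$ and small $\delta$, Eq.~\eqref{eq:sandwich} makes every $t_j=j\pi/2$ an anchor. The generator of Eq.~\eqref{SM:realize} then has $\cN_r=\infty$.

\section{Qutrit ideal-model spectrum}

For the model in Eq.~\eqref{eq:model}, put $b:=\Omega_2/2=0.03$ and $h:=\gamma_2/2=0.00075$. Write $Z\in\cV$ in the coordinates
\[
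 Z_{11}=p_1,\quad Z_{22}=p_2,\quad Z_{01}=x_1+\mathrm iy_1,\quad Z_{02}=x_2+\mathrm iy_2,\quad Z_{12}=x_3+\mathrm iy_3,
\]
with $Z_{00}=-p_1-p_2$. The Lindblad equation splits into two blocks:
\begin{gather*}
 \dot x_1=-x_1-by_3,\qquad
 \dot x_2=-hx_2+\tfrac12y_3,\qquad
 \dot y_3=bx_1-\tfrac12x_2-(1+h)y_3;\\[4pt]
 \dot p_1=y_1-2p_1,\qquad
 \dot p_2=2by_2-2hp_2,\qquad
 \dot x_3=by_1+\tfrac12y_2-(1+h)x_3,\\
 \dot y_1=-p_1-\tfrac12p_2-bx_3-y_1,\qquad
 \dot y_2=-b(p_1+2p_2)-\tfrac12x_3-hy_2.
\end{gather*}
For a spectral variable $z$, abbreviate
\[
 A=z+2,\quad B=z+2h,\quad E=z+1+h,\quad U=z^2+3z+3,\quad W=(z+h+\tfrac12)^2.
\]
Note that $W=(z+h)E+\frac14$ and $A+B=2E$. The first block has characteristic polynomial
\[
 Q_3(z)=(z+1)W+b^2(z+h).
\]
Eliminating $p_1,p_2,x_3$ from the second block by a Schur complement gives
\begin{align*}
 Q_5(z)&=ABE\left[\Bigl(\frac UA+\frac{b^2}E\Bigr)\Bigl(\frac WE+\frac{4b^2}B\Bigr)
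 -\frac{b^2}4\Bigl(\frac2A+\frac1E\Bigr)\Bigl(\frac2B+\frac1E\Bigr)\right]\\
 &=BUW+b^2\bigl[(4U-2)E+AB(z+h)\bigr]+4b^4A.
\end{align*}
Substitution gives the following terminating decimals, rounded here for display. Only their signs are used.
\[
 \begin{array}{c|ccccc}
 z&-1&-0.9&-0.54&-0.5&-0.46\\\hline
 10^4Q_3&-9.0&151&2.2&-4.5&4.8
 \end{array}
 \qquad
 \begin{array}{c|ccccc}
 z&-0.6&-0.54&-0.46&-0.4&0\\\hline
 10^4Q_5&-72&9.4&15&-45&101
 \end{array}
\]
So $Q_3$ has roots in $(-1,-0.9)$, $(-0.54,-0.5)$, and $(-0.5,-0.46)$. Likewise $Q_5$ has roots in $(-0.6,-0.54)$, $(-0.46,-0.4)$, and $(-0.4,0)$. These six intervals are disjoint.

The five roots of $Q_5$ sum to $-4-4h=-4.003$. The remaining two therefore sum to less than $-4.003+1.46=-2.543$. If they were real, one would lie below $-1$. For $z\le-1$, however,
\[
 BW\le-0.24,\qquad U\ge\tfrac34,\qquad(4U-2)E\le4Uh\le U,\qquad AB(z+h)\le4,\qquad A\le1.
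\]
These bounds give $Q_5(z)\le-0.24\,U+b^2(U+4)+4b^4<0$. The last two roots are thus a nonreal conjugate pair with real part below $-1.27$.

All eight eigenvalues on $\cV$ are simple and have negative real part, and there are exactly seven distinct real parts. In particular, all states converge to a unique steady state $\omega$.

It remains to check that $\omega$ is faithful. The support of a steady state is invariant under each $J_\alpha$ and under $G:=-\mathrm iH-\frac12\sum_\alpha J_\alpha^\dagger J_\alpha$. A nonzero vector is either proportional to $|0\rangle$ or is mapped to a nonzero multiple of $|0\rangle$ by some $J_\alpha$. So the support contains $|0\rangle$. Applying $G$ twice and removing the $|0\rangle$ components shows that it also contains $\Omega_1|1\rangle+\Omega_2|2\rangle$ and $\gamma_1\Omega_1|1\rangle+\gamma_2\Omega_2|2\rangle$. These vectors are independent because $\gamma_1\ne\gamma_2$. Hence $\omega$ is faithful, and Eq.~\eqref{eq:main} applies with $\nu(\cL)=6$.

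\end{document}
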